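\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bphi}{\bar{\phi}}

\begin{document}

\title{Optimal Bounds on the Holographic Ratio in Pre-Big-Bang Cosmology with String and Brane Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holographic ratio is followed through the whole pre-big-bang phase in the presence of a classical string network. The dimension and the initial length distribution are arbitrary, and the back-reaction is treated without iteration. The ratio never decreases. Its total growth is bounded from above and from below in terms of one moment of the distribution, and both bounds are optimal. They imply a threshold: short strings amplify the ratio by a finite factor, whereas long strings drive it to infinity. For the $L^{-3}$ distribution in four dimensions the growth factor is $1+\epsilon\ln(1/\epsilon)/(\sqrt3-1)+O(\epsilon)$, where $\epsilon$ is the parameter of the earlier iterative treatment. We also determine the supremum of entropy over area on all light-sheets, of any shape. It is the final holographic ratio times a number that depends only on the dimension, $19(\sqrt3-1)/8$ in four dimensions. This gives a necessary and sufficient condition for the covariant entropy bound in the model. The results extend to gases of branes.
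\end{abstract}
\maketitle

\section{Introduction}

The holographic principle \cite{hol} limits the entropy of a gravitating system by an area in Planck units. Fischler and Susskind \cite{FS} brought the idea to cosmology. Bounds based on the Hubble radius followed \cite{EL,Ven}, and it was soon noticed that they can fail when the expansion comes to a halt \cite{KL,BV}. Bousso's covariant bound \cite{Bousso} concerns instead the entropy crossing a light-sheet. Flanagan, Marolf and Wald \cite{FMW} gave sufficient conditions for it. It has been examined on spherical light-sheets of Friedmann universes \cite{Brev}, including contracting ones \cite{BB}.

In the pre-big-bang (PBB) scenario \cite{GV1,GV2} the Universe evolves from a flat, weakly coupled state into dilaton-driven inflation. Holography in this phase was first studied without sources \cite{early,Ven}. Veneziano \cite{Ven} observed that the Hubble entropy bound is then constant in time, because $e^{-\phi}\sqrt g\,H$ is conserved.

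String sources break this conservation law. A string that leaves the horizon is stretched and exerts a negative pressure \cite{GSV}. In $d$ spatial dimensions, $\gamma=p/\varrho$ therefore moves from $0$ towards $-1/d$. Gasperini, Giovannini, Meissner and Veneziano \cite{NET} modelled this process and computed the first iterative correction to the background.

Biswas and Maharana \cite{BM} used that model to study the holographic ratio $R$, the entropy in a Hubble sphere divided by its area in Planck units. They obtained the value $R_0$ in the remote past, corrections near that epoch for two length distributions in $d=3$, and the ratio on a special solution with $\gamma=-1/d$. They left open the intermediate region, the corrections in other dimensions and the effect of branes. The later work on unstable strings in PBB cosmology that we know of, for example \cite{CGP}, uses a fixed equation of state.

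Here we bound $R$ along the exact solutions of the model. Let $T$ be the time scale at which dilaton-driven inflation would begin if the strings had no pressure. Let $\av{\cdot}$ be the average over the initial lengths $\ell$, weighted by energy. We shall show that the total growth factor $G$ of the ratio obeys
\begin{equation}
1-\frac{I}{d-\sqrt d}\;\le\;\frac1G\;\le\;\Big(1-\frac{I}{2d}\Big)_+^{2},
\qquad
I=\av{\sqrt{d+2\sqrt d\,\ell/T}}-\sqrt d ,
\label{intro}
\end{equation}
where $x_+=\max(x,0)$, and that neither side can be improved. No small parameter is assumed.

The paper is arranged as follows. Section II recalls the background equations and expresses $R$ through one of their variables. Section III describes the sources and determines which distributions admit a non-zero $R_0$. The bounds and their optimality are established in section IV, and are applied to the power law and exponential distributions in section V. Section VI treats the Einstein frame and the light-sheets. Section VII concerns other dimensions and branes, and section VIII contains a discussion.

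\section{Background equations and the ratio in the string frame}

Consider a spatially flat, isotropic background with $d\ge3$, scale factor $a$ and Hubble radius $D=1/H$. Put $\bphi=\phi-d\ln a$ and $\bar\varrho=\varrho a^d$. The tree level equations are \cite{GV1,BM}
\begin{equation}
\dot{\bphi}^2-2\ddot{\bphi}+dH^2=0,\quad
\dot{\bphi}^2-dH^2=2l_s^{d-1}\bar\varrho e^{\bphi},\quad
\dot H-H\dot{\bphi}=l_s^{d-1}\gamma\bar\varrho e^{\bphi}.
\end{equation}
In terms of
\begin{equation}
V=e^{-\bphi},\qquad P=V\dot{\bphi},\qquad Q=VH,\qquad E=l_s^{d-1}\bar\varrho ,
\end{equation}
they read
\begin{equation}
\dot V=-P,\qquad \dot P=-E,\qquad \dot Q=\gamma E,\qquad P^2-dQ^2=2EV .
\label{eom}
\end{equation}
Up to normalisation, $P$ and $Q$ are the variables $-(x+x_0)$ and $\Gamma$ of \cite{GV2,NET}. For $\gamma=0$ one has the known solution
\begin{equation}
E=E_0,\quad Q=Q_0=\frac{E_0T}{\sqrt d},\quad P=E_0(T-t),\quad
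V=\frac{E_0}{2}\,t(t-2T),\quad a=a_0\Big(1-\frac{2T}{t}\Big)^{1/\sqrt d}.
\label{dust}
\end{equation}

Following \cite{BM}, we take the evolution to be adiabatic. The entropy per comoving volume is then a constant $s=\bar\varrho(-\infty)/\beta$, where $\beta$ is the initial temperature. The Planck area is $l_s^{d-1}e^\phi$, and a Hubble sphere has volume over area equal to $D/d$. Hence
\begin{equation}
R=l_s^{d-1}e^{\phi}\,\frac{s}{a^d}\,\frac Dd=\frac{\sigma}{d\,Q},
\qquad \sigma=l_s^{d-1}s=\frac{E_0}{\beta}.
\label{ratio}
\end{equation}
On (\ref{dust}) this is $R_0=1/(\sqrt d\,\beta T)$, the zeroth order value of \cite{BM}.

Equation (\ref{ratio}) holds for any $\gamma(t)$. Together with $\dot Q=\gamma E$, it shows that \emph{the ratio cannot decrease while $\gamma\le0$}. The decrease inferred in \cite{BM} from the second order iteration is therefore not a property of the model. Indeed the function $\Gamma$ in eq.~(4.14) of that paper initially decreases, and $R\propto1/\Gamma$.

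The real problem is to find how far $Q$ falls, since $\gamma$ depends on the whole history of the background.

\section{Classical sources and self-consistent solutions}

\subsection{The model}

We use the network model of \cite{NET}. To cover branes at the same time, we let an object of size $L$ have energy proportional to $L^\nu$, with $\nu$ an integer and $1\le\nu\le d$, and we put
\begin{equation}
k=d/\nu .
\end{equation}
For strings $\nu=1$ and $k=d$. The initial sizes $\ell\ge l_s$ are distributed according to a probability measure $\mu(d\ell)\propto\ell^\nu n_{-\infty}(\ell)\,d\ell$, where $n_{-\infty}$ is the number distribution. Discrete distributions are allowed. Averages with $\mu$ are written $\av{\cdot}$.

An object keeps its size inside the horizon, where it is called stable, and is stretched outside:
\begin{equation}
\dot L=uHL,\qquad u=0\ \text{ if } LH<1,\qquad u=1\ \text{ if } LH>1 .
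\label{size}
\end{equation}
At $LH=1$ any $u\in[0,1]$ is permitted. The total energy, its unstable part and the equation of state are
\begin{equation}
E=E_0\av{(L/\ell)^\nu},\qquad E_u=E_0\av{u\,(L/\ell)^\nu},\qquad
\gamma=-\frac Fk,\qquad F=\frac{E_u}{E}.
\label{state}
\end{equation}

By a solution we mean locally Lipschitz functions $V>0$, $P$, $Q$ and $L(t,\ell)$ that satisfy (\ref{eom}), (\ref{size}) and (\ref{state}) for almost all $t$, with
\begin{equation}
a\to a_0>0,\qquad L\to\ell,\qquad Q\to Q_0\in(0,\infty)\qquad\text{as } t\to-\infty .
\label{past}
\end{equation}
The scale $T$ is defined by $Q_0=E_0T/\sqrt d$. We do not assume that $H$ increases, so objects may re-enter the horizon. Our statements hold for every solution, and uniqueness is not needed.

The energy $E$ is non-decreasing and $Q$ is non-increasing. If $Q$ reaches zero, all objects are stable, $Q$ stays zero and $R=\infty$. Since $\dot P\le-E_0$, we have $P\to+\infty$ in the past. The constraint in (\ref{eom}) then keeps $P$ positive.

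While $Q>0$ we use
\begin{equation}
q=\frac{Q}{Q_0}=\frac{R_0}{R},\qquad z=\frac PQ=\frac{\dot{\bphi}}{H}.
\end{equation}
From (\ref{eom}),
\begin{equation}
z^2=d+\frac{2ED}{Q},\qquad
\dot z=-\frac EQ\Big(1-\frac{Fz}{k}\Big),\qquad
\dot D=-z+\frac{F(z^2-d)}{2k}.
\label{zD}
\end{equation}
In the pressureless background (\ref{dust}), an object of size $\ell$ would cross the horizon when $z$ equals
\begin{equation}
z_\ell=\sqrt{d+2E_0\ell/Q_0}=\sqrt{d+2\sqrt d\,\ell/T}.
\end{equation}
We describe the distribution by the tail and the mean of this variable:
\begin{equation}
m(x)=\mu(z_\ell>x),\qquad I=\av{z_\ell}-\sqrt d=\int_{\sqrt d}^\infty m(x)\,dx .
\end{equation}
The symbol $z_D$ will mean $z_\ell$ evaluated at $\ell=D(t)$.

\subsection{Three inequalities}

First, a larger object has at least as large a value of $u$ as a smaller one. The ratio of their sizes cannot decrease, so $L/\ell$ is non-decreasing in $\ell$. The objects with $\ell>D$ therefore carry at least their initial share of the energy. All of them are unstable, because $L\ge\ell$. Thus
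\begin{equation}
F\ge\mu(\ell>D)=m(z_D).
\label{F}
\end{equation}

Second, fix a time $t_1$ with $Q_1>0$, where the subscript denotes values at $t_1$. For $t\ge t_1$ the derivative of $P^2-2E_1V$ is $-2P(E-E_1)\le0$. Hence $P^2\le dQ_1^2+2E_1V$. Letting $t_1\to-\infty$, and then using $V\le Q_0D$, we get
\begin{equation}
P^2\le dQ_0^2+2E_0V,\qquad\qquad qz\le z_D .
\label{Pbound}
\end{equation}

Third, compare with the pressureless solution that has the same data at $t_1$:
\begin{equation}
\hat P=P_1-E_1(t-t_1),\qquad \hat V=\frac{\hat P^2-dQ_1^2}{2E_1},\qquad \hat z=\frac{\hat P}{Q_1}.
\end{equation}
For $t\ge t_1$, the inequality $E\ge E_1$ gives $P\le\hat P$, and hence $V\ge\hat V$. Since $Q\le Q_1$, we have, as long as $\hat z>\sqrt d$,
\begin{equation}
V\ge\hat V>0,\qquad H\le\frac{Q_1}{\hat V}=\frac{2E_1}{Q_1(\hat z^2-d)} .
\label{comp}
\end{equation}
Back-reaction can therefore only delay horizon crossing. An object of size $L_1$ at $t_1$ remains stable at least while
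\begin{equation}
\hat z>Z_1\equiv\sqrt{d+2E_1L_1/Q_1}.
\label{delay}
\end{equation}

\subsection{The remote past and the end point}

Let us see when solutions exist. Under (\ref{past}) we have $E\to E_0$. Therefore $V\simeq E_0t^2/2$ and $z_D\simeq E_0|t|/Q_0$ in the remote past. By (\ref{F}),
\begin{equation}
Q_0-Q(t)\ge\frac{E_0}{k}\int_{-\infty}^t m(z_D)\,dt' .
\end{equation}
The right side is finite only if $I<\infty$.

Conversely, let $I<\infty$. Replace $u$ by $\theta_j(LH)$, where $\theta_j$ is non-decreasing and Lipschitz, vanishes below $1$, and equals one above $1+1/j$. Start at $t=-j$ from the data of (\ref{dust}), with $L=\ell$. This is a locally Lipschitz equation for $V$, $P$, $Q$ and the bounded function $\ln(L/\ell)$, and it preserves the constraint.

The comparison (\ref{comp}) applies to this system. If $\hat a$ is the scale factor in (\ref{dust}), it gives $1\le L/\ell\le a/a_0\le\hat a/a_0$. Only objects with $z_\ell>\hat z$ can be unstable, so
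\begin{equation}
0\le1-q\le\frac1k\Big(\frac{\hat a}{a_0}\Big)^{\nu}\int_{\hat z}^\infty m(x)\,dx .
\end{equation}
The right side is independent of $j$ and vanishes as $t\to-\infty$. On some half line $t\le t_*$, the approximations are thus bounded and Lipschitz on compact sets, uniformly in $j$, with $V$ and $Q$ bounded away from zero.

Since $L/\ell$ is monotone in $\ell$, the theorems of Helly and Arzel\`a--Ascoli give a subsequence that converges for every $\ell$, locally uniformly in $t$. The functions $\theta_j=\dot L_j/(H_jL_j)$ converge weakly. Wherever the limit has $LH\ne1$, they are eventually equal to the value prescribed in (\ref{size}). The integrated equations pass to the limit, which is a solution.

We conclude that \emph{a solution with $R_0>0$ exists if and only if $\av{\sqrt\ell\,}<\infty$}. We assume this from now on.

The same approximation continues a solution from any state with $V,Q>0$, and the continuation with $Q=0$ is explicit. Because $P>0$ and $\dot P\le-E_0$, a maximal solution ends at a finite time $t_f$. The monotone functions $V,P,Q$ have limits $V_f,P_f,Q_f$ there.

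If $V_f$ were positive, $H$ and $L/\ell$ would be bounded and the solution could be continued. So $V_f=0$ and $V=O(t_f-t)$. If $P_f^2>dQ_f^2$, the constraint would give $E\ge{\rm const}/(t_f-t)$. This is not integrable and contradicts $\dot P=-E$. Hence
\begin{equation}
V_f=0,\qquad P_f=\sqrt d\,Q_f .
\label{end}
\end{equation}
The total growth factor of the holographic ratio is
\begin{equation}
G=\frac{\sup_tR}{R_0}=\frac{Q_0}{Q_f}\in[1,\infty].
\end{equation}
When $G<\infty$ we have $D\to0$ and $z\to\sqrt d$, so the evolution ends in dilaton-driven inflation.

\section{Holographic ratio through the whole pre-big-bang phase}

We first note a simple obstruction. Suppose that $G<\infty$, so that $z$ runs from $\infty$ to $\sqrt d$. By (\ref{zD}), $z\ge z_D$, and so $F\ge m(z)$. If $x\,m(x)>k$ for some $x>\sqrt d$, then $Fz>k$ whenever $z$ lies in a small interval just below $x$. There $\dot z>0$, and the interval cannot be crossed downwards. This contradiction shows that
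\begin{equation}
x\,m(x)>k\ \text{ for some } x>\sqrt d\quad\Longrightarrow\quad G=\infty .
\label{barrier}
\end{equation}
Since $\ell\ge l_s$, we have $m=1$ just above $\sqrt d$. Thus $G=\infty$ whenever $k\le\sqrt d$. In the rest of this section we take $k>\sqrt d$, which is always true for strings.

\subsection{Upper bound}

Consider $W=kQ-P$. Unstable objects drop out of its derivative:
\begin{equation}
\dot W=E-E_u\ge0,\qquad W_f=(k-\sqrt d)\,Q_f .
\label{W}
\end{equation}
By (\ref{delay}), an object stays stable after $t_1$ for a time at least $(Q_1/E_1)(z_1-Z_1)_+$, where $z_1=z(t_1)$. By (\ref{comp}), the solution lasts at least that long. Let $\av{\cdot}_1$ be the average weighted by the energies at $t_1$. Integrating (\ref{W}) gives
\begin{equation}
W_f\ge Q_1(k-z_1)+Q_1\av{(z_1-Z_1)_+}_1 ,
\end{equation}
that is,
\begin{equation}
\frac{Q_f}{Q_1}\ge1-\frac{\av{\min(z_1,Z_1)}_1-\sqrt d}{k-\sqrt d}.
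\label{restart}
\end{equation}
Now use $\min(z_1,Z_1)\le Z_1$ and let $t_1\to-\infty$. Since $1\le L/\ell\le a/a_0$, both $Z_1/z_\ell$ and the weights relative to $\mu$ tend to one uniformly in $\ell$. We obtain
\begin{equation}
\frac1G\ge1-\frac{I}{k-\sqrt d}.
\label{upper}
\end{equation}

This bound is attained when all objects have one size $\ell$ with $z_\ell\le k$. The background is then (\ref{dust}) until $z=z_\ell$, at which time $W=Q_0(k-z_\ell)\ge0$. Afterwards $W\ge0$ forces $z\le k$, and (\ref{zD}) gives $\dot D<0$. Every object stays outside the horizon, and $W$ is constant. For $z_\ell>k$ the criterion (\ref{barrier}) applies. Hence, for a single size,
\begin{equation}
G=\frac{k-\sqrt d}{(k-z_\ell)_+}.
\label{single}
\end{equation}

For strings the critical length is $\ell=\frac12\sqrt d\,(d-1)T$. At this length $W=0$ after crossing, so $\dot{\bphi}=dH$ and $\gamma=-1/d$. This is the power law solution of \cite{GV1}, with $a\propto(t_f-t)^{-2/(d+1)}$, which is used in \cite{BM} for the recent past. On it $R\propto(t_f-t)^{-(d-1)/(d+1)}$. We see that it is the borderline case; for shorter strings the ratio levels off.

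\subsection{Lower bound}

Suppose that $G<\infty$, and introduce
\begin{equation}
y^2=d+q(z^2-d)=d+\frac{2ED}{Q_0}.
\end{equation}
This variable runs from $\infty$ to $\sqrt d$, though not necessarily monotonically. From $E\ge E_0$ and $q\le1$,
\begin{equation}
z_D\le y\le z\le y/\sqrt q .
\label{order}
\end{equation}
Differentiating $Q_0(y^2-d)=P^2/Q-d\,Q$, and using $\dot Q=-FE/k$, we find
\begin{equation}
-Q_0\,\dot y=\frac Ey\Big[z-\frac{F(z^2+d)}{2k}\Big],\qquad
-Q_0\frac{d}{dt}\big(2\sqrt q\big)=\frac Fk\,\frac{E}{\sqrt q}.
\label{ydot}
\end{equation}
By (\ref{order}), the first equation gives $-Q_0\dot y\le E/\sqrt q$. By (\ref{F}) and (\ref{order}), $F\ge m(y)$. Therefore
\begin{equation}
-\frac{d}{dt}\big(2\sqrt q\big)\ge-\frac1k\,m(y)\,\dot y .
\end{equation}
Both sides are total derivatives. Integration from the remote past yields, at every time,
\begin{equation}
\sqrt{\frac{R_0}{R(t)}}\le1-\frac1{2k}\int_{y(t)}^\infty m(x)\,dx .
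\end{equation}
At $t_f$ this reads $G^{-1/2}\le1-I/2k$. In particular, $G<\infty$ is impossible if $I\ge2k$.

Combining this with (\ref{upper}), we arrive at the main result. \emph{For every initial distribution and every solution,}
\begin{equation}
1-\frac{I}{k-\sqrt d}\;\le\;\frac1G\;\le\;\Big(1-\frac{I}{2k}\Big)_+^2 .
\label{main}
\end{equation}
\emph{The holographic ratio stays bounded if $I<k-\sqrt d$, and it diverges if $I\ge2k$.}

\subsection{Optimality of the lower bound}

The lower bound on $G$ is approached when a small part of the energy is spread over a wide range of large sizes. Fix $0<J<2k$. For small $c>0$ choose the distribution of $\ell/T$ with
\begin{equation}
m(x)=\begin{cases}
1,& x<\sqrt d+c,\\
c^2,& \sqrt d+c\le x<1/c,\\
c/x,& 1/c\le x<e^{J/c}/c,\\
0,& x\ge e^{J/c}/c .
\end{cases}
\end{equation}
It respects $\ell\ge l_s$ if $T$ is large enough. We have $I=J+O(c)$, and $x\,m(x)\le c$ for $x\ge\sqrt d+c$. The constants in $O(c)$ depend only on $J$, $d$ and $\nu$.

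Put $q_*=\frac12(1-J/2k)^2$. Let $t_1$ be the first time at which $y=1/c$ or $q=q_*$. Such a time exists, for otherwise $G<\infty$ and $y\to\sqrt d$. Up to $t_1$ we have $P/Q_0=qz\ge q_*/c$. Using (\ref{Pbound}) and $-\dot P\ge E_0$,
\begin{equation}
\ln\frac{a}{a_0}=\int_{-\infty}^t\frac QV\,dt'\le\int_{q_*/c}^\infty\frac{2\,dx}{x^2-d}=O(c).
\end{equation}
Hence $L/\ell$, $E/E_0$ and $y/z_D$ are all $1+O(c)$.

An unstable object has $L\ge D$. It therefore has $z_\ell>y/\chi$ for some constant $\chi=1+O(c)$. It follows that
\begin{equation}
F\le(1+O(c))\,m(y/\chi),\qquad Fz=O(c).
\end{equation}
Also $y^2=qz^2+d(1-q)$ and $y\ge1/c$. The first of equations (\ref{ydot}) thus becomes $-Q_0\dot y=(1+O(c))E/\sqrt q$, and the second gives
\begin{equation}
2(1-\sqrt{q_1})\le\frac{1+O(c)}{k}\int_{1/c}^\infty m(y/\chi)\,dy=\frac Jk+O(c).
\end{equation}
For small $c$ this excludes $q_1=q_*$. So $y(t_1)=1/c$ and $z_1=O(1/c)$.

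Now apply (\ref{restart}) at $t_1$. The smallest objects have $Z_1=\sqrt d+O(c)$. The others have total weight $O(c^2)$, so they add $O(c^2)z_1=O(c)$ to the average. Hence $Q_f\ge(1-O(c))Q_1$, and
\begin{equation}
\frac1G\ge\Big(1-\frac J{2k}\Big)^2-O(c).
\end{equation}

Together with (\ref{single}), this shows that neither bound on $G$ in (\ref{main}) can be replaced by a better continuous function of $I$. In particular, the numbers $k-\sqrt d$ and $2k$ that enclose the threshold are the best possible.

\subsection{Short strings}

For objects much smaller than $T$, the bound (\ref{upper}) is asymptotically exact. To show this we need one more inequality.

Let $G<\infty$, and let $t_\ell$ be the last time at which $D=\ell$. After $t_\ell$ the object of initial size $\ell$ is unstable. By (\ref{zD}) and (\ref{Pbound}), we then have $-\dot D\le z\le v$, where $v=Gz_\ell>\nu$. Consequently $\dot L/L=1/D\ge-\dot D/(vD)$, which gives $L/\ell\ge(\ell/D)^{1/v}$. Therefore
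\begin{equation}
\int_{t_\ell}^{t_f}\Big(\frac L\ell\Big)^\nu dt\ge\frac1v\int_0^\ell\Big(\frac\ell D\Big)^{\nu/v}dD=\frac{\ell}{v-\nu}.
\end{equation}
Inserting this into $Q_0-Q_f=k^{-1}\int E_u\,dt$, we get
\begin{equation}
\frac1{2k}\av{\frac{z_\ell^2-d}{Gz_\ell-\nu}}\le1-\frac1G\le\frac{I}{k-\sqrt d}.
\label{short}
\end{equation}
Let $T\to\infty$ with $\mu$ fixed and $\av\ell<\infty$. Then $G\to1$. By dominated convergence and $k\nu=d$, the two sides have the same leading term, and
\begin{equation}
G=1+\frac{\av\ell}{(k-\sqrt d)\,T}+o(1/T).
\label{mean}
\end{equation}

\section{Two string distributions in four dimensions}

In this section $d=k=3$ and $\nu=1$. The ratio is bounded if $I<3-\sqrt3$, and unbounded if $I\ge6$.

\subsection{Power law distribution}

For $n_{-\infty}\propto\ell^{-\alpha}$ the energy is finite when $\alpha>2$. By section III\,C, however, a non-zero $R_0$ requires $\alpha>5/2$. The distribution $\ell^{-5/2}$ of Brownian loops \cite{VV}, without an upper cutoff, just fails this test.

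Take $\alpha=3$, as in \cite{NET,BM}, and put $\epsilon=l_s/(\sqrt3\,T)$ and $w=\sqrt{1+2\epsilon}$. Then
\begin{equation}
m(x)=\min\Big(1,\frac{6\epsilon}{x^2-3}\Big),\qquad
I=\sqrt3\Big[w-1+\epsilon\ln\frac{w+1}{w-1}\Big].
\end{equation}
Equation (\ref{upper}) gives, at all times,
\begin{equation}
R_0\le R(t)\le R_0\,\frac{\sqrt3-1}{\sqrt3-w-\epsilon\ln\frac{w+1}{w-1}},
\end{equation}
provided that the denominator is positive. This is so for $\epsilon\le0.22$.

For small $\epsilon$ we have $I=\sqrt3\,\epsilon\ln(1/\epsilon)+O(\epsilon)$. The left side of (\ref{short}) is
\begin{equation}
2\epsilon\int_{\sqrt3w}^\infty\frac{x\,dx}{(x^2-3)(Gx-1)}=\frac{\epsilon\ln(1/\epsilon)}{\sqrt3\,G-1}+O(\epsilon).
\end{equation}
Since $G=1+O(\epsilon\ln(1/\epsilon))$, the two sides of (\ref{short}) agree up to $O(\epsilon)$. Hence
\begin{equation}
G=1+\frac{\epsilon\ln(1/\epsilon)}{\sqrt3-1}+O(\epsilon).
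\end{equation}

The total growth is thus not a power series in $\epsilon$. The first iterate of \cite{NET}, eq.~(4.20) there, also gives a logarithm when it is extrapolated to $|t|\sim l_s$. Its coefficient is $1/\sqrt3$, which is too small by a factor of about $2.4$, because that iterate omits the stretching of the strings.

\subsection{Exponential distribution}

For $n_{-\infty}\propto e^{-\ell/L_0}$ we have
\begin{equation}
\av\ell=2L_0+\frac{l_s^2}{l_s+L_0},\qquad
\mu(\ell>x)\ge\Big(1+\frac x{L_0}\Big)e^{-x/L_0}.
\label{exp}
\end{equation}
By concavity, $\av{z_\ell}^2\le3+2\sqrt3\av\ell/T$. The ratio is therefore bounded if $\av\ell<\sqrt3\,T$. For large $T$ its growth is given by (\ref{mean}).

The cases $L_0=T$ and $L_0=10\,T$ are plotted in \cite{BM} at early times, where only a minute rise is seen. The later evolution is quite different.

For $L_0=T$, (\ref{exp}) gives $\av{\sqrt{\ell/T}}\ge3\sqrt\pi/4$. As $z_\ell$ is convex in $\sqrt\ell$, we get $\av{z_\ell}^2\ge3+9\sqrt3\,\pi/8$. Thus $I>1.28$, and (\ref{main}) gives $G>1.6$.

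For $L_0\ge4T$, take $x=z_{L_0}$ in (\ref{barrier}). Then
\begin{equation}
x\,m(x)\ge\frac2e\sqrt{3+8\sqrt3}>3 ,
\end{equation}
so $G=\infty$. This includes $L_0=10\,T$.

\section{Einstein frame ratio and light-sheets}

We return to general $d$ and $\nu$. The Einstein metric is $e^{-2\phi/(d-1)}$ times the string metric, with $8\pi G_N=l_s^{d-1}$. The conformal time, $d\eta=dt/a$, is common to both frames. A unit comoving area has Einstein frame area $b=e^{-\phi}a^{d-1}=V/a$. From (\ref{eom}),
\begin{equation}
\frac{db}{d\eta}=-N,\qquad N=P+Q,\qquad \frac{dN}{d\eta}=-(1+\gamma)Ea\le0 .
\label{N}
\end{equation}
At the end point $b=0$ and $N_f=(1+\sqrt d)Q_f$. We write $h=N/b$.

\subsection{Hubble spheres}

The Einstein frame Hubble sphere has comoving radius $(d-1)/h$. Its holographic ratio is therefore
\begin{equation}
R_E=\frac{d-1}{d}\,\frac\sigma N=\frac{d-1}{1+z}\,R .
\label{RE}
\end{equation}
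This formula connects the two limits found in \cite{BM}. In the remote past $z\propto|t|$, so $R_E\propto1/|t|$ while $R$ tends to a constant. On the borderline string solution $z=d$, so the two ratios have the same time dependence. For $d=3$ their quotient is then $1/2$. The Einstein frame Planck area of \cite{BM} is twice ours, which accounts for the equality reported there.

\subsection{Light-sheets of arbitrary shape}

A light-sheet of a spacelike surface $B$ of codimension two is generated by orthogonal light rays of non-positive expansion. The rays end at caustics or earlier. The covariant bound \cite{Bousso} asserts that the entropy $S$ crossing the sheet is at most $A/4G_N$, where $A$ is the area of $B$. Areas and expansions refer to the Einstein metric. Let
\begin{equation}
R_{LS}=\sup\;l_s^{d-1}S/A ,
\end{equation}
the supremum being taken over all light-sheets in the solution. The bound is the statement $R_{LS}\le2\pi$.

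As in \cite{FMW}, it is enough to estimate the entropy along each generator. In comoving coordinates the sheet is a wave front moving in flat space. Consider a generator that starts at $\eta_1$, where the front has principal curvatures $\kappa_i$. After a conformal time $\lambda$, its comoving area element has been multiplied by $\prod_i(1+\kappa_i\lambda)$. Its contribution to $l_s^{d-1}S$, per unit area of $B$, is
\begin{equation}
\frac{\sigma}{b_1}\int d\lambda\prod_{i=1}^{d-1}(1+\kappa_i\lambda).
\label{gen}
\end{equation}

Non-positive initial expansion means $\sum\kappa_i\le\pm h_1$, with the upper sign for future directed rays. The factors in (\ref{gen}) are non-negative before a caustic. By the inequality of the arithmetic and geometric means, their product is at most $[1\pm h_1\lambda/(d-1)]^{d-1}$.

For past directed rays, (\ref{gen}) is then at most $(d-1)\sigma/(d\,N_1)$. Future directed rays have $\lambda\le\Delta=\eta_f-\eta_1$, and (\ref{gen}) is at most
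\begin{equation}
\frac{\sigma}{N_1}\,\Phi(h_1\Delta),\qquad
\Phi(\xi)=\int_0^\xi\Big(1+\frac{x}{d-1}\Big)^{d-1}dx .
\label{future}
\end{equation}

The value (\ref{future}) is attained by the outgoing rays from the sphere of comoving radius $(d-1)/h_1$. These rays do form a light-sheet. Their radius grows, and so does $h$, because $2EV\le N^2$ gives
\begin{equation}
\frac{d}{d\eta}\frac1h=-1+(1+\gamma)\frac{EV}{N^2}\le-\frac12 .
\end{equation}
Moreover $b_1=\int_{\eta_1}^{\eta_f}N\,d\eta\le N_1\Delta$, so $h_1\Delta\ge1$. Letting $\eta_1\to\eta_f$, we find
\begin{equation}
R_{LS}\ge\Phi(1)\,\sigma/N_f .
\label{LSlow}
\end{equation}

We now show that equality holds. There is nothing to prove if $G=\infty$. Let $G<\infty$, so that $k>\sqrt d$. Then $k>2$: either $\nu=1$ and $k=d$, or $\nu\ge2$ and $k>\nu$. Hence $\frac12\le1+\gamma\le1$.

Past directed rays contribute less than (\ref{LSlow}), since $N_1\ge N_f$ and $\Phi(1)>1$. For future directed rays we must show that
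\begin{equation}
\Phi(h_1\Delta)\le r\,\Phi(1),\qquad r=N_1/N_f\ge1 .
\label{goal}
\end{equation}

Put $x=(\eta-\eta_1)/\Delta$. By (\ref{N}), $-dN/dx=(1+\gamma)g$, where $g=Ea\Delta$ is non-decreasing. If $g_*$ is its value at $x=2/5$, then $-dN/dx\le g_*$ below that point and $-dN/dx\ge g_*/2$ above it. Consequently
\begin{equation}
\int_0^1\Big(x-\frac25\Big)\Big(-\frac{dN}{dx}\Big)dx\ge g_*\Big(-\frac{2}{25}+\frac{9}{100}\Big)>0 .
\end{equation}
An integration by parts now gives $b_1\ge\Delta\,[N_f+\frac25(N_1-N_f)]$, that is,
\begin{equation}
h_1\Delta\le U(r)=\frac{5r}{3+2r}.
\end{equation}

The logarithmic derivative of $\Phi'$ is at most one, so $\Phi(U)\ge(1-e^{-U})\Phi'(U)$. Since $1\le U<5/2$,
\begin{equation}
\frac{d\ln\Phi(U(r))}{d\ln r}\le\frac{U(1-2U/5)}{1-e^{-U}}\le\frac{5/8}{1-e^{-1}}<1 .
\end{equation}
As $U(1)=1$, this proves (\ref{goal}).

Using (\ref{ratio}) and $N_f=(1+\sqrt d)Q_f$, we conclude that, \emph{for every distribution and every solution,}
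\begin{equation}
R_{LS}=C_d\,G\,R_0,\qquad
C_d=\frac{d-1}{1+\sqrt d}\Big[\Big(\frac{d}{d-1}\Big)^d-1\Big].
\label{LS}
\end{equation}

In four dimensions $\Phi(1)=19/12$ and $C_3=19(\sqrt3-1)/8$. The covariant bound holds on all light-sheets if and only if
\begin{equation}
\beta T\ge\frac{19\,G}{8\pi(3+\sqrt3)} .
\label{iff}
\end{equation}
Equation (\ref{main}) turns this into a sufficient condition and a necessary condition on the initial data. For strings of one length, (\ref{single}) makes it fully explicit.

Let us compare with the local criterion of \cite{FMW}. That criterion requires $G_N(s_an^a)^2\le\alpha_1T_{ab}n^an^b$ for all null vectors $n^a$, with $\alpha_1<1/\pi$, together with a gradient condition. Let $s_E$ and $H_E$ be the entropy density and Hubble parameter in the Einstein frame. In the dilaton-driven phase the criterion can be met only if $G_Ns_E/|H_E|<\sqrt3/2\pi\approx0.276$. The exact limit given by (\ref{iff}) is $6/19\approx0.316$, and no gradient condition enters.

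\section{Diverse dimensions and branes}

The bounds hold in every $d\ge3$. For strings in ten dimensions, the ratio is bounded if $I<6$ and unbounded if $I\ge18$. The critical length for strings of a single size is $12\,T$.

For $\nu>1$, equations (\ref{size}) and (\ref{state}) define the direct analogue of the network model for $\nu$-branes whose string frame tension is independent of the dilaton. We adopt these equations as a model and do not derive them from the world volume dynamics.

A brane gas leaves the formula $R_0=1/(\sqrt d\,\beta T)$ unchanged, provided that $\int\ell^{\nu+1/2}n_{-\infty}(\ell)\,d\ell$ is finite. The later evolution depends on $\nu$.

If $\nu<\sqrt d$, equation (\ref{main}) holds with $k=d/\nu$. Membranes in ten dimensions, for example, give a bounded ratio for $I<3/2$ and an unbounded one for $I\ge9$.

If $\nu\ge\sqrt d$, then $k\le\sqrt d$, and (\ref{barrier}) gives $G=\infty$ for every distribution. This covers membranes in four dimensions and all $\nu\ge3$ in ten dimensions.

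\section{Discussion}

We have bounded the holographic ratio from the remote past to the end of the PBB phase, keeping the full back-reaction of the sources. The ratio is monotone, and its growth is controlled by the single moment $I$. Strings much shorter than $T$ change it little, which justifies the zeroth order value of \cite{BM} in that regime. Strings of length comparable to $T$ change it by a factor of order one, and sufficiently long strings make it diverge. Between the two thresholds the outcome depends on more than $I$. We have not found a closed expression for $G$ for a general distribution.

The large growth is not an effect of high curvature or strong coupling. Rescaling $t$, $T$ and all sizes by a common factor maps solutions to solutions. So does a constant shift of the dilaton, with a compensating rescaling of $\bar\varrho$. Neither operation changes $I$, or $R/R_0$ as a function of $t/T$. Any amplification below $G$ can therefore be reached at arbitrarily small curvature and coupling. Thus a bound on the ratio in the remote past does not by itself bound it later; the lengths of the strings must be restricted as well. For fixed parameters the tree level equations fail shortly before $t_f$. Our upper bounds hold up to that time, whereas the lower bounds on $G$ refer to the complete tree level solution.

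We do not regard the case $G=\infty$ as a counterexample to the covariant conjecture. Since $N\ge P\ge E_0(t_f-t)$, equation (\ref{RE}) gives $R_E<1/[\beta(t_f-t)]$. This ratio becomes large only within a thermal time of the end point, where a local entropy current is a doubtful description.

Our results assume homogeneity, adiabatic evolution and the non-interacting network of \cite{NET}. It would be interesting to know whether the threshold survives string splitting, and how it is affected by the duality invariant $\alpha'$ corrections classified in \cite{HZ}.

\end{document}
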